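# Existence of the MLE in log-linear models: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fienberg and Rinaldo (2012) showed that, under conditional Poisson sampling, the maximum likelihood estimator (MLE) in a log-linear model exists exactly when the sufficient statistic lies in the relative interior of the marginal cone. We give a short, self-contained proof of this theorem in its full generality. Expanding a square shows that the terms of the reciprocal likelihood are Cauchy along any optimizing sequence, and a positive table with the observed margins then forces the parameters to converge. Existence and uniqueness follow together, without face lattices, compactness of level sets or the general existence theorem for exponential families. The same identity proves their theorem on the extended MLE.

*AMS subject classifications.* Primary 62H17; secondary 62F99.

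*Key words and phrases.* Conditional Poisson sampling, extended MLE, facial sets, log-linear models, marginal cone.

## 1. Introduction

Log-linear models describe a contingency table by confining the logarithms of its Poisson means to a linear subspace. When some cells are empty, the likelihood may have no maximizer. Some parameters then cannot be estimated, and the usual degrees of freedom for testing fit are wrong. This article concerns the proof of the criterion that decides when this happens.

For Poisson and product multinomial sampling, Haberman (1974) proved that the MLE exists if and only if some strictly positive real table has the observed sufficient statistics. Eriksson et al. (2006) restated this condition in terms of the marginal cone. The main theorem of Fienberg and Rinaldo (2012), their Theorem 3, extends the criterion to all conditional Poisson schemes satisfying conditions (A0)–(A2) below. Their Theorem 9, which refines a result of Lauritzen (1996), describes the limit of the fitted means when the criterion fails. Their proof of the criterion starts from the general existence theorem for exponential families [Barndorff-Nielsen (1978), Theorem 9.13] and transfers it to the marginal cone through a homomorphism of face lattices.

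More direct arguments are known in narrower settings. Friedlander (2016) gives a brief compactness proof of Haberman's theorem. It uses the fact that the Poisson log-likelihood is a sum over cells, which fails after conditioning. Bogdan, Bosy and Skalski (2019) avoid Barndorff-Nielsen's theorem when the sample space is finite, whereas a conditional Poisson scheme may admit infinitely many tables. Also for finite sample spaces, Wang, Rauh and Massam (2016) derive the extended MLE from a description of the closure of the model. Kosmidis (2026) classifies the behavior of optimizing sequences in binomial and Poisson regression by means of the cone of separating directions.

Our starting point is the midpoint argument that proves the projection theorem in Hilbert space. Csiszár (1975) adapted it to information projections, and Csiszár and Matúš (2003, 2008) showed in great generality that likelihood-optimizing sequences of distributions converge to a generalized MLE. Our only lemma is an elementary instance of this principle, and we claim no novelty for the principle itself. We use it in two ways:

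- We prove the marginal cone criterion by applying the lemma to two opposite perturbations of Haberman's positive table. This step, which we have not seen elsewhere, gives existence and uniqueness for all the sampling schemes in one paragraph.
- We prove the theorem on the extended MLE by applying the lemma to the individual cells. No model has to be fitted on a face, and no optimizing sequence has to be constructed.

### Notation

The set $\mathcal I$ of cells is finite. On $\mathbb R^{\mathcal I}$, the inner product is $(x,y)$, the unit vectors are $e_i$ and the vector of ones is $\mathbf 1$. Exponentials, logarithms and inequalities act coordinatewise, and $\operatorname{supp}(x)=\{i:x(i)\ne0\}$. For subspaces $\mathcal N\subset\mathcal M$, we put $\mathcal M\ominus\mathcal N=\mathcal M\cap\mathcal N^\perp$ and write $\Pi_{\mathcal M}$ for orthogonal projection onto $\mathcal M$. Convex hulls and relative interiors are denoted by $\operatorname{conv}$ and $\operatorname{ri}$. A sequence is *optimizing* for a maximization (minimization) problem if the objective tends to its supremum (infimum) along it.

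## 2. Models, sampling schemes and likelihoods

Fix a log-linear subspace $\mathcal M\subset\mathbb R^{\mathcal I}$, a sampling subspace $\mathcal N\subset\mathcal M$ and a vector $c\in\mathcal N$. The real and the integer tables obeying the sampling constraints form the sets

$$
P=\{x\ge0:\Pi_{\mathcal N}x=c\},\qquad S=P\cap\mathbb Z^{\mathcal I}.
$$

Conditioning independent Poisson counts with mean vector $e^\mu$, $\mu\in\mathcal M$, to lie in $S$ gives the probabilities

$$
p_\mu(x)=\frac{\nu(x)e^{(x,\mu)}}{Z(\mu)},\qquad
Z(\mu)=\sum_{x\in S}\nu(x)e^{(x,\mu)},\qquad
\nu(x)=\prod_i\frac1{x(i)!}.
$$

As a power series in the variables $e^{\mu(i)}$, $Z$ is a subseries of $\exp(\sum_i e^{\mu(i)})$. It therefore converges everywhere and may be differentiated term by term.

The assumptions of Fienberg and Rinaldo (2012), who write the constraints as $V^\top x=\mathbf 1$, are as follows.

- **(A0)** $S\neq\varnothing$.
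- **(A1)** No nonzero $\gamma\in\mathcal N^\perp$ makes $(\gamma,x)$ constant on $S$, and no cell is zero in every table of $S$.
- **(A2)** $P=\operatorname{conv}(S)$.

Two schemes are of special interest. Let $n\in S$ be the observed table. We omit additive constants from the log-likelihoods.

- *Poisson sampling.* Here $\mathcal N=\{0\}$ and
$$
\ell^P(\mu)=(n,\mu)-(\mathbf 1,e^\mu),\qquad \mu\in\mathcal M.
$$
- *Product multinomial sampling.* Here $\mathcal N$ is spanned by the indicators $\chi_1,\dots,\chi_r$ of the blocks of a partition of $\mathcal I$, and the totals $N_j=(n,\chi_j)>0$ are fixed. The cell mean vectors are $e^\mu$, with $\mu$ in
$$
\widetilde{\mathcal M}=\{\mu\in\mathcal M:(\chi_j,e^\mu)=N_j\text{ for all }j\},
$$
and $\ell^M(\mu)=(n,\mu)-\sum_jN_j\log(\chi_j,e^\mu)$.

### 2.1. Parameters and sufficient statistics

Let $A$ be any matrix with column span $\mathcal M$, not necessarily of full rank, and let $a_i^\top$ be its rows. The sufficient statistic is $t=A^\top n$.

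If $\eta\in\mathcal N$, then $(x,\eta)$ is constant on $S$, so $p_{\mu+\eta}=p_\mu$. Accordingly, an *MLE* is a maximizer of $p_\mu(n)$ over $\mathcal M\ominus\mathcal N$, and it also maximizes $p_\mu(n)$ over $\mathcal M$. One may equally estimate the class $\theta_{\mathcal N}$ of the natural parameter $\theta$ modulo $\{\zeta:A\zeta\in\mathcal N\}$, because $\theta\mapsto\Pi_{\mathcal M\ominus\mathcal N}A\theta$ puts these classes in bijection with $\mathcal M\ominus\mathcal N$.

The real tables with the observed sufficient statistic form the set $P_t=\{y\ge0:A^\top y=t\}$. Thus, for $y\geq 0$,

$$
y\in P_t\quad\Longleftrightarrow\quad (y,\mu)=(n,\mu)\ \text{ for all }\mu\in\mathcal M. \tag{1}
$$

Since $\mathcal N\subset\mathcal M$, we have $P_t\subset P$.

## 3. Maximum likelihood estimation

This section states the two theorems. Both are proved in the Appendix.

### 3.1. The existence criterion

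The *marginal cone* is $C_A=\{A^\top y:y\ge0\}$.

**Theorem 1** [Fienberg and Rinaldo (2012), Theorem 3]. *Suppose that (A0)–(A2) hold. If $t\in\operatorname{ri}(C_A)$, there is exactly one MLE. Otherwise there is none.*

The proof takes place in the space of tables. It therefore needs neither a minimal representation of the family nor a special form of the design matrix, and the convex support of the sufficient statistic never appears. The constraints enter only through the second clause of (A1), for necessity, and through (A2), for sufficiency.

### 3.2. The cell means under Poisson and product multinomial sampling

Let $F$ be the face of $C_A$ that has $t$ in its relative interior. By the definition of a face of a polyhedral cone,

$$
F=\{s\in C_A:(g,s)=0\}\quad\text{for some $g$ with $(g,a_i)\le0$ for all $i$}. \tag{2}
$$

Its *facial set* is $\mathcal F=\{i:a_i\in F\}$. Let $\overline M$ be the closure of $\{e^\mu:\mu\in\mathcal M\}$.

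**Theorem 2** [Fienberg and Rinaldo (2012), Theorem 9]. *There is a vector $\widehat m\in\overline M$, the extended MLE, with the following properties.*

*(i) If $(\mu_k)$ is optimizing for $\ell^P$ on $\mathcal M$, or for $\ell^M$ on $\widetilde{\mathcal M}$, then $e^{\mu_k}\to\widehat m$.*

*(ii) $\Pi_{\mathcal M}\widehat m=\Pi_{\mathcal M}n$, and no other point of $\overline M$ satisfies this equation.*

*(iii) $\operatorname{supp}(\widehat m)=\mathcal F$.*

*(iv) Under either scheme, the MLE of the cell means exists if and only if $\mathcal F=\mathcal I$. It is then unique and equal to $\widehat m$.*

## 4. Examples concerning the assumptions

Neither of the two conditions used to prove Theorem 1 can be omitted. In both examples $A$ is the identity matrix, so $C_A$ is the nonnegative orthant.

**Example 1.** Take three cells, with $x(1)=0$ and $x(2)+x(3)=2$. Then (A0), (A2) and the first clause of (A1) hold. The table $n=(0,1,1)$ lies on the boundary of $C_A$, yet its binomial likelihood $2\pi(1-\pi)$ has the unique maximizer $\pi=1/2$. Hence the second clause of (A1), which Fienberg and Rinaldo introduce with the words "in particular," must be read as part of the assumption.

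**Example 2.** Take two cells, with $x(1)+2x(2)=3$, so that $S=\{(3,0),(1,1)\}$. Conditions (A0) and (A1) hold, but (A2) fails. The table $n=(1,1)$ is interior to $C_A$. At $\mu=(2s,-s)$ its likelihood is $(1+e^{5s}/6)^{-1}$, which has no maximizer.

## Appendix: Proofs

**Lemma 3.** *Let $X\subset\mathbb R^{\mathcal I}$ be finite or countable, with weights $w(x)>0$, and let $b\in\mathbb R^{\mathcal I}$. Suppose that*

$$
\Phi(\mu)=\sum_{x\in X}w(x)e^{(x,\mu)}-(b,\mu)
$$

*is finite and bounded below on a subspace $\mathcal L$. If $\mu_k\in\mathcal L$ and $\Phi(\mu_k)\to\inf_{\mathcal L}\Phi$, then $(z,\mu_k)$ has a limit in $[-\infty,\infty)$ for every $z\in\operatorname{conv}(X)$. The limit is the same for all such sequences.*

*Proof.* Expanding the squares gives

$$
\begin{aligned}
\sum_{x\in X}w(x)\bigl(e^{(x,\mu_k)/2}-e^{(x,\mu_l)/2}\bigr)^2
&=\Phi(\mu_k)+\Phi(\mu_l)-2\Phi\Bigl(\frac{\mu_k+\mu_l}2\Bigr)\\
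&\le\Phi(\mu_k)+\Phi(\mu_l)-2\inf_{\mathcal L}\Phi,
\end{aligned}
$$

and the bound tends to $0$ as $k,l\to\infty$. For each $x\in X$, the real sequence $e^{(x,\mu_k)/2}$ is thus Cauchy, so $(x,\mu_k)$ has a limit in $[-\infty,\infty)$. This property passes to finite convex combinations, since no limit is $+\infty$. Interleaving two optimizing sequences produces a third, so their limits agree. ∎

*Proof of Theorem 1.* We first recall why $t\in\operatorname{ri}(C_A)$ if and only if $P_t$ contains some $y>0$ [cf. Eriksson et al. (2006)]. The linear map $A^\top$ is open onto its range, which is the affine hull of $C_A$, so it sends positive vectors into $\operatorname{ri}(C_A)$. Conversely, if $t\in\operatorname{ri}(C_A)$, then $t-\varepsilon A^\top\mathbf 1=A^\top z$ for some $\varepsilon>0$ and $z\ge0$, and we take $y=z+\varepsilon\mathbf 1$.

Suppose that $\widehat\mu$ is an MLE. The gradient of $\log p_\mu(n)$ at $\widehat\mu$ is $n-y$, where $y=\sum_{x\in S}p_{\widehat\mu}(x)\,x$. This gradient is orthogonal to $\mathcal M$, so $y\in P_t$. By (A1), $y>0$.

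Suppose, conversely, that $y\in P_t$ and $y>0$. The MLEs are the minimizers on $\mathcal L=\mathcal M\ominus\mathcal N$ of the positive continuous function

$$
\Phi(\mu)=\frac{\nu(n)}{p_\mu(n)}=\sum_{x\in S}\nu(x)e^{(x-n,\mu)}.
$$

Let $(\mu_k)$ be an optimizing sequence, and let $\beta\in\mathcal L$. For small $\varepsilon>0$, the two tables $y\pm\varepsilon\beta$ are positive and obey the sampling constraints. By (A2), they lie in $\operatorname{conv}(S)$. Lemma 3, with $X=S-n$ and $b=0$, and equation (1) now show that both sequences

$$
(y\pm\varepsilon\beta-n,\ \mu_k)=\pm\varepsilon(\beta,\mu_k)
$$

have limits in $[-\infty,\infty)$. Each is the negative of the other, so the limits are finite. Since $\beta\in\mathcal L$ was arbitrary, $\mu_k$ converges to a point $\widehat\mu\in\mathcal L$, the same for every optimizing sequence. By continuity, $\widehat\mu$ is an MLE. It is the only one, because any MLE gives a constant optimizing sequence. ∎

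*Proof of Theorem 2.* (i) Each function $s\mapsto e^s-n(i)s$ is bounded below. Lemma 3 therefore applies to $\Phi=-\ell^P$, with $X=\{e_i:i\in\mathcal I\}$, $w=1$, $b=n$ and $\mathcal L=\mathcal M$. It gives a finite vector $\widehat m$ such that $e^{\mu_k}\to\widehat m$ along every optimizing sequence for $\ell^P$.

The passage to $\ell^M$ is classical [Birch (1963), Haberman (1974)]. For $\mu\in\mathcal M$, the expression

$$
\ell^P\Bigl(\mu+\sum_js_j\chi_j\Bigr)=(n,\mu)+\sum_j\bigl\{N_js_j-e^{s_j}(\chi_j,e^\mu)\bigr\}
$$

is largest when $e^{s_j}=N_j/(\chi_j,e^\mu)$ for all $j$, and its argument then lies in $\widetilde{\mathcal M}$. So $\ell^P$ has the same supremum on $\widetilde{\mathcal M}$ as on $\mathcal M$. Since $\ell^M-\ell^P$ is constant on $\widetilde{\mathcal M}$, every optimizing sequence for $\ell^M$ is also one for $\ell^P$.

(ii) Fix an optimizing sequence $(\mu_k)$ for $\ell^P$. For every $\lambda\in\mathcal M$,

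$$
0\ge\lim_k\{\ell^P(\mu_k+\lambda)-\ell^P(\mu_k)\}=(n,\lambda)-(\widehat m,e^\lambda-\mathbf 1).
$$

The right side is thus maximized on $\mathcal M$ at $\lambda=0$. Its gradient there, $n-\widehat m$, is orthogonal to $\mathcal M$, so $\widehat m\in P_t$.

Now let $m=\lim_ke^{\lambda_k}$, with $\lambda_k\in\mathcal M$, be any point of $\overline M\cap P_t$. By (1),

$$
\ell^P(\mu)=\sum_i\{m(i)\mu(i)-e^{\mu(i)}\},\qquad\mu\in\mathcal M.
$$

Along $(\lambda_k)$, the $i$th summand tends to $\sup_{s\in\mathbb R}\{m(i)s-e^s\}$, whether $m(i)$ is positive or zero. Hence $(\lambda_k)$ is optimizing, and $m=\widehat m$ by (i).

(iii) Since $\widehat m\in P_t$, (2) gives $0=(g,t)=\sum_i\widehat m(i)(g,a_i)$. No term is positive, so $\operatorname{supp}(\widehat m)\subset\mathcal F$.

Conversely, let $i\in\mathcal F$. Since $t\in\operatorname{ri}(F)$, we have $t-\varepsilon a_i=A^\top z$ for some $\varepsilon>0$ and $z\ge0$. Then $y=z+\varepsilon e_i$ lies in $P_t$, so

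$$
(y,\mu_k)=(n,\mu_k)=\ell^P(\mu_k)+(\mathbf 1,e^{\mu_k})
$$

has a finite limit. All coordinates of $\mu_k$ are bounded above and $y(i)>0$, so $\mu_k(i)$ cannot tend to $-\infty$. Therefore $\widehat m(i)>0$.

(iv) A maximizer $\widehat\mu$ under either scheme gives a constant optimizing sequence. Then $e^{\widehat\mu}=\widehat m$ by (i), and $\mathcal F=\mathcal I$ by (iii). Conversely, if $\mathcal F=\mathcal I$, then $\widehat m>0$ and every optimizing sequence converges to $\log\widehat m$. The sets $\mathcal M$ and $\widetilde{\mathcal M}$ are closed and both log-likelihoods are continuous, so $\log\widehat m$ is a maximizer under each scheme. ∎
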